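# An explicit Euler proof of existence for perturbed gradient systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence theorem of Bacho, Emmrich and Mielke for the inclusion $B(t,u)\in\partial\Psi_u(u')+\partial E_t(u)$, with nonconvex energy, in a reflexive Banach space. We take explicit Euler steps for a Moreau-type envelope of the energy. The discrete energy–dissipation inequality then follows from Taylor's formula and Fenchel's equality. No variational interpolant, subdifferential sum rule or Young measure is needed, and one hypothesis of the theorem can be dropped. We also clarify the role and the correct form of the chain-rule hypothesis.

## 1. Introduction

### 1.1 The theorem

Let $V$ be a real separable reflexive Banach space and let $T>0$. We write $\partial$ for the Fréchet subdifferential, $\Psi_y^*$ for the convex conjugate of $\Psi_y$, and $G=\sup_{t\in[0,T]}E_t$. We assume the following.

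- **(E1)** The functionals $E_t:V\to(-\infty,\infty]$, $t\in[0,T]$, are lower semicontinuous and have a common nonempty domain $D$. One of them has compact sublevels.
- **(E2)** For $y\in D$, the map $t\mapsto E_t(y)$ is continuous on $[0,T]$ and differentiable on $(0,T)$, with $|\partial_tE_t(y)|\le CE_t(y)$ for a fixed $C>0$.
- **(E3)** Fix $t\in(0,T)$. If $\xi_j\in\partial E_t(y_j)$, $y_j\to y$, $\xi_j\rightharpoonup\xi$, $E_t(y_j)\to\bar e\in\mathbb R$ and $\partial_tE_t(y_j)\to p\in\mathbb R$, then $\xi\in\partial E_t(y)$, $\bar e=E_t(y)$ and $p\le\partial_tE_t(y)$.
- **(Ψ1)** Each $\Psi_y:V\to[0,\infty)$ is convex and lower semicontinuous, with $\Psi_y(0)=0$.
- **(Ψ2)** $\Psi_y$ and $\Psi_y^*$ are superlinear, uniformly for $y$ in each sublevel of $G$.
- **(Ψ3)** If $y_j\to y$ within a sublevel of $G$, then $\Psi_{y_j}\to\Psi_y$ in the sense of Mosco. That is, $v_j\rightharpoonup v$ implies $\Psi_y(v)\le\liminf\Psi_{y_j}(v_j)$, and every $v$ admits $v_j\to v$ with $\Psi_{y_j}(v_j)\to\Psi_y(v)$.
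- **(B1)** $B:[0,T]\times V\to V^*$ is continuous on $[0,T]\times\{G\le r\}$ for every $r$.
- **(B2)** There is $\beta>0$ with $\Psi_y^*(B(t,y))\le\beta(1+E_t(y))$ for all $t\in[0,T]$ and $y\in D$.

Along a curve $u$ we write
$$e(t)=E_t(u(t)),\qquad P(t)=(\partial_tE_t)(u(t)),\qquad b(t)=B(t,u(t)).$$
Call a pair $(u,\xi)\in AC([0,T];V)\times L^1(0,T;V^*)$ *admissible* if $e$ is bounded, $\xi(t)\in\partial E_t(u(t))$ a.e., and
$$\int_0^T\big(\Psi_u(u')+\Psi_u^*(b-\xi)\big)\,dt<\infty. \tag{1}$$
The last hypothesis is the chain rule.

- **(CR)** For every admissible pair, $e$ is absolutely continuous on $[0,T]$ and $e'\ge\langle\xi,u'\rangle+P$ a.e.

**Theorem 1** (cf. [BEM, Theorem 2.5]). *Under these hypotheses, for every $u_0\in D$ there is an admissible pair $(u,\xi)$ with $u(0)=u_0$ such that*
$$b(t)-\xi(t)\in\partial\Psi_{u(t)}(u'(t))\quad\text{for a.e. }t, \tag{2}$$
*and, for all $s,t\in[0,T]$,*
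$$e(t)+\int_s^t\big(\Psi_u(u')+\Psi_u^*(b-\xi)\big)\,dr=e(s)+\int_s^t\big(P+\langle b,u'\rangle\big)\,dr. \tag{3}$$

Our hypotheses differ from those printed in [BEM] in three places.

1. We omit the requirement in (2.Ψa) that $\Psi_y^*$ be constant on each set $\partial\Psi_y(v)$, known as radial differentiability.
2. Their (2.Bb) bounds $c\Psi_y^*(B/c)$ for some $c\in(0,1)$. By convexity this implies (B2).
3. We state the chain rule in the form in which [BEM] uses it: (CR) is their Lemma A.3 for Dirac measures. Their displayed hypothesis (2.Ed) has $\Psi_u^*(\xi)$ in place of $\Psi_u^*(b-\xi)$ in (1).

The third change is a necessary correction. With the printed integrand, the balance (3) can fail for every solution (§4.2). The existence assertion is unaffected, because it needs no chain rule at all:

**Theorem 2.** *Assume all the hypotheses above except (CR). For every $u_0\in D$ there is an admissible pair with $u(0)=u_0$ that satisfies (2). It satisfies (3) with "$\le$" for $s=0$ and for a.e. $s$, and all $t\in[s,T]$. It satisfies (3) for all $s,t$ if and only if $e$ is absolutely continuous.*

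In particular, the printed (2.Ed) also yields (3) whenever (1) implies $\int\Psi_u^*(\xi)<\infty$. This is so, for example, under uniform two-sided power growth of $\Psi_y^*$.

### 1.2 Previous proofs

The proof in [BEM] follows Rossi–Savaré [RS] and Mielke–Rossi–Savaré [MRS]. It has three main parts:

- minimizing movements, with a nonsmooth sum rule to derive their Euler–Lagrange inclusion;
- De Giorgi's variational interpolant, with measurable selections of minimizers and forces, to obtain the discrete energy–dissipation inequality;
- Young measures for the weak topology, with a lower semicontinuity theorem and a chain rule for such measures, to pass to the limit.

See [Mie] for an exposition of the minimizing-movement method and [Ruf] for an extension to degenerate potentials. For unperturbed systems, Mielke and Rossi [MR] removed radial differentiability from De Giorgi's lemma by an additional regularization and limit. Solutions without a chain rule, called Lyapunov solutions, are studied for $B=0$ in [RS, Ruf].

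Pinzi, Riva and Savaré [PRS] recently gave an existence proof for doubly nonlinear equations without time discretization. It uses the superposition principle, compactness of Banach-valued measures, a minimax theorem and a Hamilton–Jacobi comparison argument.

### 1.3 What is new

Our proof uses none of the three parts above and none of these tools of [PRS]. The idea is easiest to see in the autonomous case with $B=0$. Let
$$F(x)=\min_y\{E(y)+\kappa(x-y)\}$$
with a smooth penalty $\kappa$. If $y$ is a minimizer, then $\sigma=D\kappa(x-y)$ is both a subgradient of $E$ at $y$ and a *supergradient* of $F$ at $x$. For $v\in\partial\Psi^*(-\sigma)$ we therefore get
$$F(x+hv)\le F(x)+h\langle\sigma,v\rangle+O(h^2)=F(x)-h\big(\Psi(v)+\Psi^*(-\sigma)\big)+O(h^2).$$
This is the inequality for which the variational interpolant is normally introduced.

The complete proof of Theorem 1 is in Sections 2 and 3. Section 4 contains the complements on the chain rule and is not needed for Theorem 1. Since we use a different scheme, we make no claim about convergence of the scheme in [BEM].

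Several ideas are borrowed. The envelope is Moreau's. Steering along the subgradients supplied by an inf-convolution is used in feedback stabilization [CLSS]. Euler polygons are combined with an energy identity for nonconvex inclusions in [BCC]. The use of Fatou's lemma for the slope, and the concluding chain-rule argument, come from De Giorgi's theory of curves of maximal slope [AGS].

## 2. Preliminaries

Besides basic convex analysis and integration theory, we use two textbook results, once each.

- **Dunford's theorem** [DU, §IV.2]. If $V$ is reflexive, a bounded, uniformly integrable sequence in $L^1(0,T;V)$ has a weakly convergent subsequence.
- **The von Neumann–Aumann theorem** [CV, Theorem III.22]. Let $X$ be a Polish space, and let $\Gamma\subset(0,T)\times X$ be Lebesgue$\,\otimes\,$Borel measurable with nonempty sections for a.e. $t$. Then there is a measurable $\xi$ with $(t,\xi(t))\in\Gamma$ for a.e. $t$.

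Hypothesis (E2) forces $E_t\ge0$. After adding $1$ to the energy, we may assume
$$E_t\ge1,\qquad \Psi_y^*(B(t,y))\le\beta E_t(y),\qquad E_t\le\exp(C|t-s|)\,E_s. \tag{4}$$
The last inequality is the mean value theorem for $t\mapsto\log E_t(y)$. It shows that $(t,y)\mapsto E_t(y)$ is jointly lower semicontinuous, and that $G$ and all $E_t$ have compact sublevels. Put
$$\Lambda=C+\beta+1,\qquad R=\exp(\Lambda T)E_0(u_0),\qquad K=\{G\le\exp(CT)R\}.$$
The set $K$ is compact and contains every $\{E_t\le R\}$. By (B1), $B$ is bounded on $[0,T]\times K$.

**Lemma 3.**

*(a) For $y\in K$, the supremum $\Psi_y^*(\eta)=\sup_v\{\langle\eta,v\rangle-\Psi_y(v)\}\ge0$ is attained. Its value and its maximizers are bounded uniformly for $y\in K$ and $\eta$ in a bounded set.*

*(b) Let $y_j\to y$ in $K$. If $\eta_j\rightharpoonup\eta$, then $\Psi_y^*(\eta)\le\liminf\Psi_{y_j}^*(\eta_j)$. If $\eta_j\to\eta$, then $\Psi_{y_j}^*(\eta_j)\to\Psi_y^*(\eta)$.*

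*Proof.* (a) The function $\Psi_y-\eta$ is coercive and weakly lower semicontinuous, so it has a minimizer $v$. Comparison with $0$ gives $\Psi_y(v)\le\|\eta\|_*\|v\|$, which bounds $v$ by (Ψ2). Also $\Psi_y^*(\eta)\le\|\eta\|_*\|v\|$.

(b) Given $v$, take $v_j\to v$ as in (Ψ3). Pass to the limit in $\Psi_{y_j}^*(\eta_j)\ge\langle\eta_j,v_j\rangle-\Psi_{y_j}(v_j)$ and take the supremum over $v$. This proves the first claim.

If $\eta_j\to\eta$, take maximizers $v_j$ instead. Along a subsequence realizing the upper limit we may assume $v_j\rightharpoonup v$. Then (Ψ3) gives $\limsup\Psi_{y_j}^*(\eta_j)\le\langle\eta,v\rangle-\Psi_y(v)\le\Psi_y^*(\eta)$. ∎

## 3. Proof of Theorem 1

### Step 1. The envelope

Choose $\ell_1,\ell_2,\dots$ in the unit ball of $V^*$ that separate the points of $V$. Then
$$|z|_0^2=\sum_{i\ge1}2^{-i}\langle\ell_i,z\rangle^2$$
defines an inner-product norm with $|z|_0\le\|z\|$. Fix an integer $n\ge1$, which we often omit from the notation, and set
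$$\kappa(z)=(n|z|_0^2)^n,\qquad F(t,x)=\min_{y\in V}\{E_t(y)+\kappa(x-y)\}.$$
The penalty $n|z|_0^2$ would do for Theorem 1; the higher power is used only in §4.1.

The minimum exists because $E_t$ has compact sublevels. By (4),
$$1\le F(t,x)\le E_t(x),\qquad F(t,x)\le\exp(C|t-s|)F(s,x).$$
In particular $F(\cdot,x)$ is Lipschitz.

For each $(t,x)$ in $S=\{F\le R\}$, pick any minimizer $y=y(t,x)$. Then
$$E_t(y)\le R,\qquad y\in K,\qquad |x-y|_0^2\le R/n. \tag{5}$$
Put
$$\sigma=\sigma(t,x)=D\kappa(x-y),\qquad a=a(t,x)=\Psi_y^*(B(t,y)-\sigma)\ge0.$$
By Lemma 3(a), pick $v=v(t,x)$ with
$$\langle B(t,y)-\sigma,v\rangle=\Psi_y(v)+a.$$
None of these choices needs to be measurable.

By minimality, $E_t(z)-E_t(y)\ge\kappa(x-y)-\kappa(x-z)=\langle\sigma,z-y\rangle+o(\|z-y\|)$. Also, $s\mapsto E_s(y)+\kappa(x-y)$ touches $F(\cdot,x)$ from above at $s=t$. Hence
$$\sigma\in\partial E_t(y),\qquad \partial_tF(t,x)=\partial_tE_t(y)\in[-CR,CR], \tag{6}$$
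the latter whenever $F(\cdot,x)$ is differentiable at $t\in(0,T)$.

The first two derivatives of $\kappa$ are bounded on $\{|z|_0\le\sqrt R+1\}$. Thus $\sigma$ is bounded on $S$, and by Lemma 3(a) so are $a$ and $v$. These bounds depend on $n$. By Taylor's formula there is $\tau\in(0,1/n]$ such that, on all of $S$, we have $\tau\|v\|\le1/n$ and
$$F(t,x+hv)\le E_t(y)+\kappa(x-y+hv)\le F(t,x)+h\langle\sigma,v\rangle+h/n\qquad(0<h\le\tau).$$
By the choice of $v$, this says
$$F(t,x+hv)+h\big(\Psi_y(v)-\langle B(t,y),v\rangle+a\big)\le F(t,x)+h/n. \tag{7}$$
Moreover, the Fenchel–Young inequality and (4) give
$$\Psi_y(v)-\langle B(t,y),v\rangle\ge-\beta F(t,x). \tag{8}$$

### Step 2. The Euler scheme

Start from $t_0=0$, $x_0=u_0$, and define
$$t_{k+1}=t_k+h_k,\qquad x_{k+1}=x_k+h_k\,v(t_{k+1},x_k),$$
with step sizes chosen as follows. Suppose inductively that $t_k<T$ and $F(t_k,x_k)\le\exp(\Lambda t_k)E_0(u_0)$. Then $(t,x_k)\in S$ for all $t\in[t_k,T]$. Let $\delta_k=\min\{\tau,T-t_k\}$. Choose $h_k\in(0,\delta_k)$ at which
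$$h\mapsto h\exp\big(n\,a(t_k+h,x_k)\big)$$
is at least half its supremum over $(0,\delta_k)$. By (7) and (8),
$$F(t_{k+1},x_{k+1})\le\big(1+(\beta+1)h_k\big)F(t_{k+1},x_k)\le\exp(\Lambda h_k)F(t_k,x_k),$$
so the induction continues.

The choice of $h_k$ gives $h_k\ge\frac12\exp(-n\sup_S a)\,\delta_k$, and hence $t_k\uparrow T$. It also gives
$$a(t,x_k)\le a(t_{k+1},x_k)+\frac1n\log\frac{2h_k}{t-t_k}\qquad(t_k<t<t_{k+1}). \tag{9}$$
This is the purpose of the step-size rule. Since (E3) holds only at fixed times, we need to control $a$ between the nodes.

For $t\in[t_k,t_{k+1})$ define
$$u_n(t)=x_k+(t-t_k)v(t_{k+1},x_k),\qquad X_n(t)=x_k,$$
$$Y_n(t)=y(t_{k+1},x_k),\qquad b_n(t)=B(t_{k+1},Y_n(t)).$$
For a.e. such $t$ define
$$L_n=\Psi_{Y_n}(u_n')-\langle b_n,u_n'\rangle,\qquad g_n(t)=a(t_{k+1},x_k)+\frac1n\log\frac{2h_k}{t-t_k}-\partial_tF(t,x_k).$$
These functions are measurable, with $L_n\ge-\beta R$ and $g_n\ge-CR$. Since $\int_0^h\log(2h/r)\,dr\le2h$, inequality (7) at $(t_{k+1},x_k)$ yields
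$$F(t_{k+1},x_{k+1})+\int_{t_k}^{t_{k+1}}(L_n+g_n)\le F(t_k,x_k)+3h_k/n.$$

Let $0\le s<t<T$ with $t\in[t_k,t_{k+1})$. Sum over the steps that meet $[s,t]$, and discard the two end pieces, each of length at most $1/n$. Using the lower bounds on $L_n$ and $g_n$, and (6), we obtain
$$F(t_{k+1},x_{k+1})+\int_s^t(L_n+g_n)\le F(s,X_n(s))+c/n, \tag{10}$$
where $c=3T+(2\beta+3C)R$. For $s=0$ the right side is at most $E_0(u_0)+c/n$.

### Step 3. Compactness

By (10), $\sup_n\int_0^TL_n<\infty$. By (Ψ2), for each $\varepsilon>0$ there is $c_\varepsilon$ such that
$$\|w\|\le\varepsilon\Psi_y(w)+c_\varepsilon\qquad(y\in K,\ w\in V).$$
As the $b_n$ are uniformly bounded, one small $\varepsilon$ gives $\sup_n\int_0^T\Psi_{Y_n}(u_n')<\infty$. Arbitrary $\varepsilon$ then shows that $(u_n')$ is bounded in $L^1$ and uniformly integrable.

By Dunford's theorem, along a subsequence $u_n'\rightharpoonup u'$ in $L^1(0,T;V)$, for some $u\in AC([0,T];V)$ with $u(0)=u_0$. In particular $u_n(t)\rightharpoonup u(t)$ for each $t<T$.

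Fix $t<T$, and let $k=k(n)$ be given by $t\in[t_k,t_{k+1})$. We claim that
$$y(t,x_k),\quad y(t_{k+1},x_k),\quad y(t_{k+1},x_{k+1})\ \longrightarrow\ u(t)\quad\text{in norm}. \tag{11}$$
By (5), each of these points lies in the compact set $K$ and within $|\cdot|_0$-distance $\sqrt{R/n}+1/n$ of $u_n(t)$. So every cluster point $z$ satisfies $\langle\ell_i,z\rangle=\langle\ell_i,u(t)\rangle$ for all $i$. Thus $z=u(t)$, which proves (11).

It follows that $u([0,T])\subset K$, and that $Y_n\to u$ and $b_n\to b$ pointwise on $[0,T)$. By lower semicontinuity,
$$e(t)\le\liminf_nE_{t_{k+1}}\big(y(t_{k+1},x_{k+1})\big)\le\liminf_nF(t_{k+1},x_{k+1}). \tag{12}$$

### Step 4. The limit inequality

Let $L=\Psi_u(u')-\langle b,u'\rangle$, and let $(\zeta_i)$ be dense in $V^*$. By convex duality and the continuity of $\Psi_y^*$,
$$L=\sup_i\lambda_i,\qquad\text{where }\lambda_i=\langle\zeta_i,u'\rangle-\Psi_u^*(b+\zeta_i)\in L^1(0,T).$$
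Fix $m$. Let $\zeta(r)$ be the first of $\zeta_1,\dots,\zeta_m$ that realizes $\max_{i\le m}\lambda_i(r)$. Then $\zeta$ is a simple function, and
$$L_n\ge\langle\zeta,u_n'\rangle-\Psi_{Y_n}^*(b_n+\zeta).$$
Weak convergence of $u_n'$, Lemma 3 and dominated convergence give $\liminf_n\int_s^tL_n\ge\int_s^t\max_{i\le m}\lambda_i$. As $m\to\infty$, the right side increases to $\int_s^tL$.

Put $g=\liminf_ng_n$. Fatou's lemma, (10) and (12) now give
$$e(t)+\int_s^t(L+g)\le\liminf_nF(s,X_n(s))\qquad(0\le s<t<T). \tag{13}$$
For $s=0$ the right side is at most $e(0)$. Both $L\ge-\Psi_u^*(b)$ and $g$ are bounded below, so both are integrable on $(0,T)$.

### Step 5. The force

Write $Z_n=y(t,X_n(t))$ and $\sigma_n=\sigma(t,X_n(t))$. For a.e. $t$ we have $g(t)<\infty$ and, by (6) and (9), for all $n$,
$$\sigma_n\in\partial E_t(Z_n),\qquad \Psi_{Z_n}^*\big(B(t,Z_n)-\sigma_n\big)\le g_n(t)+\partial_tE_t(Z_n).$$
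Fix such a $t$, and a subsequence along which $g_n(t)\to g(t)$. The numbers $E_t(Z_n)$ and $\partial_tE_t(Z_n)$ are bounded. By (Ψ2), $\sigma_n$ is bounded too. Along a further subsequence, these numbers converge and $\sigma_n\rightharpoonup\xi$. Since $Z_n\to u(t)$ by (11), hypothesis (E3) and Lemma 3(b) give
$$\xi\in\partial E_t(u(t)),\qquad \Psi_{u(t)}^*(b(t)-\xi)\le g(t)+P(t). \tag{14}$$

We check that the set of pairs $(t,\xi)$ satisfying (14) is measurable. The function $e$ is lower semicontinuous. The function $P$ is Borel, being a pointwise limit of Borel difference quotients. The left side of the inequality in (14) is continuous in $(t,\xi)$ by Lemma 3. Finally, $\xi\in\partial E_t(u(t))$ means that $(t,e(t),\xi)\in\bigcap_i\bigcup_jA_{ij}$, where $A_{ij}$ is the set of $(t,\alpha,\xi)$ such that
$$E_t(z)\ge\alpha+\langle\xi,z-u(t)\rangle-\tfrac1i\|z-u(t)\|\quad\text{for all }z\in D\text{ with }\|z-u(t)\|<\tfrac1j.$$
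Each $A_{ij}$ is closed, because $u$ and the maps $t\mapsto E_t(z)$ are continuous.

The von Neumann–Aumann theorem thus gives a measurable $\xi(\cdot)$ satisfying (14) a.e. It is strongly measurable since $V^*$ is separable. The functions $e$, $P$, $b$ are bounded and $L$, $g$ are integrable. Hence (1) holds, and $\xi\in L^1(0,T;V^*)$ by (Ψ2). So $(u,\xi)$ is admissible, and
$$d:=\Psi_u(u')+\Psi_u^*(b-\xi)-\langle b,u'\rangle-P\le L+g\quad\text{a.e.} \tag{15}$$

### Step 6. Conclusion

By (13) and (15), $e(t)+\int_0^td\le e(0)$ for all $t<T$. By (CR), $e$ is absolutely continuous and
$$e'+d\ \ge\ \Psi_u(u')+\Psi_u^*(b-\xi)-\langle b-\xi,u'\rangle\ \ge\ 0\quad\text{a.e.}$$
Since $\int_0^t(e'+d)\le0$, both inequalities are equalities a.e. Equality in the second is (2). Integrating $e'=-d$ gives (3). ∎

## 4. Complements on the chain rule

### 4.1 Proof of Theorem 2

Steps 1–5 did not use (CR). Take the admissible pair constructed there.

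*The energy inequality.* For a.e. $s$, Step 5 at time $s$ gives a subsequence along which $\sigma_n$ is bounded and, by (E3), $E_s(Z_n)\to e(s)$. The vectors $X_n(s)-Z_n$ are bounded in $V$, and $\kappa$ is homogeneous of degree $2n$. Along this subsequence, therefore,
$$F(s,X_n(s))=E_s(Z_n)+\frac1{2n}\langle\sigma_n,X_n(s)-Z_n\rangle\to e(s).$$
So (13) and (15) give
$$e(t)+\int_s^td\le e(s)\qquad\text{for }s=0\text{ and a.e. }s,\text{ and all }t\in[s,T]. \tag{16}$$
The case $t=T$ follows from the lower semicontinuity of $e$.

*The inclusion.* Consider
$$\omega_j(t)=\sup_{0<h<\min\{t,1/j\}}\left|\frac{E_t(u(t))-E_{t-h}(u(t))}h-P(t)\right|.$$
These functions are Borel, since rational $h$ suffice, and they tend to $0$ pointwise on $(0,T)$. By the theorems of Egorov and Lusin, there are compact sets $A\subset(0,T)$, of measure arbitrarily close to $T$, on which $\omega_j\to0$ uniformly and $P|_A$ is continuous.

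Almost every $s\in A$ has all of the following properties: it is a limit from the right of points of $A$; it is a Lebesgue point of $d$ and a point of differentiability of $u$; and both (16) and $\xi(s)\in\partial E_s(u(s))$ hold. For such $s$, as $t\downarrow s$ within $A$,
$$\begin{aligned}e(t)-e(s)&=\big[E_t(u(t))-E_s(u(t))\big]+\big[E_s(u(t))-E_s(u(s))\big]\\&\ge(t-s)\big(P(s)+\langle\xi(s),u'(s)\rangle\big)+o(t-s).\end{aligned}$$
On the other hand, (16) gives $e(t)-e(s)\le-(t-s)d(s)+o(t-s)$. Thus $d+P+\langle\xi,u'\rangle\le0$ at $s$. The Fenchel–Young inequality forces equality, which is (2).

It also follows that $(e(t)-e(s))/(t-s)\to-d(s)$ as $t\downarrow s$ within $A$. If $e$ is absolutely continuous, then $e'=-d$ a.e., which gives (3). Conversely, (3) implies that $e$ is absolutely continuous. ∎

### 4.2 The printed chain rule does not imply the balance

**Proposition 4.** *There is a system on $V=\mathbb R^2$ satisfying all hypotheses of [BEM] as printed, with $\Psi_u^*(\xi)$ in the chain rule, and an initial datum for which no solution satisfies (3). Its potentials are even, so writing $\Psi_u^*(-\xi)$ instead does not help.*

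*Proof.* In this proof $u=(x,y)$. Take $T=1$, $B\equiv(0,1)$ and $D=\{|y|\le x\le1\}$. Let $E=\infty$ outside $D$, let $E(0)=0$, and on $D\setminus\{0\}$ let
$$E(u)=f(u):=1+y/x+2\sqrt x.$$
Define $\Psi_u$ by $\Psi_u^*=N_u^2$, where
$$N_u(\eta)=\max\big\{|\eta_1|^3,\ |\eta_2|,\ x^{-3}(|\eta_2|+1-1/x)\big\}.$$
The third entry is omitted unless $u\in D\setminus\{0\}$.

*Dissipation and perturbation.* Each $N_u$ is convex, even and nonnegative, with $N_u(0)=0$. The third entry is positive only if $1/x<|\eta_2|+1$, and it is then at most $(|\eta_2|+1)^3|\eta_2|$. Hence $N_u(\eta)$ is continuous on $D\times\mathbb R^2$ and locally bounded in $\eta$, uniformly in $u$. Also $N_u^2\ge\max\{\eta_1^6,\eta_2^2\}$.

It follows that $\Psi_u(v)$ is finite, uniformly superlinear, and continuous on $D\times\mathbb R^2$. This gives (Ψ1)–(Ψ3). Condition (B1) is trivial, and (2.Bb) holds with $c=1/2$. Radial differentiability holds too: $N_u^2$ is affine on the convex set $\partial\Psi_u(v)$, so strict convexity of the square forces $N_u$ to be constant there.

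*Energy.* Hypotheses (E1) and (E2) are clear. For $u\in D\setminus\{0\}$, the set $\partial E(u)$ is the sum of
$$\nabla f(u)=(x^{-1/2}-y/x^2,\ 1/x)$$
and the normal cone of $D$ at $u$. This gives (E3) away from $0$. For $0<x<1$, every $\xi\in\partial E(u)$ satisfies $\langle\xi,u\rangle=\sqrt x$, so $|\xi|\ge(2x)^{-1/2}$. A sequence tending to $0$ with bounded subgradients is therefore eventually $0$. Since $\partial E(0)$ is closed, (E3) holds at $0$ as well.

*The printed chain rule.* Let $u$ be an absolutely continuous curve in $D$, let $\xi\in\partial E(u)$ a.e., and suppose that $m=\Psi_u(u')+\Psi_u^*(\xi)$ is integrable. On $O=\{t:u(t)\ne0\}$ the function $e$ is locally absolutely continuous. Normal vectors to $D$ annihilate $u'$ a.e., so $e'=\langle\xi,u'\rangle$ a.e. on $O$. By evenness, $|e'|\le m$ there.

Let $t_*\notin O$ be an endpoint of a component of $O$. Then $e$ has a limit at $t_*$ from within that component. Suppose this limit is positive. Since $E=2\sqrt x$ on the edge $y=-x$, near $t_*$ the curve satisfies $y>-x$ and $x<1$. There $\xi_2\ge1/x$, so
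$$N_u(\xi)\ge x^{-3}=N_u(\pm1/x,0).$$
The Fenchel–Young inequality gives $|x'|/x\le m$. Thus $\log x$ stays bounded near $t_*$, contradicting $u(t_*)=0$.

So the limit is $0=e(t_*)$. Splitting $[s,t]$ at the first and last zeros of $u$, if there are any, gives $|e(t)-e(s)|\le\int_s^tm$. Hence $e$ is absolutely continuous. Almost everywhere outside $O$ we have $e'=0$ and $u'=0$. So $e'=\langle\xi,u'\rangle$ a.e., and the printed chain rule holds.

*Failure of (3).* Take $u_0=(1/2,0)$. At a point $(x,0)$ with $0<x<1$, the force is $\eta=B-\nabla f=(-x^{-1/2},1-1/x)$. The three entries of $N_u(\eta)$ are $x^{-3/2}$, $1/x-1$ and $0$, so the first is strictly largest. In a neighbourhood of this open segment, (2) therefore reads $u'=(6\eta_1^5,0)$.

Every solution thus satisfies $y=0$ and $x(t)^{7/2}=2^{-7/2}-21t$ until it reaches the origin at $t_*=2^{-7/2}/21<T$. Then $e(t)\to1$ as $t\uparrow t_*$, while $e(t_*)=0$. But (3) would make $e$ continuous. ∎
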